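\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\el}{\mathrm{el}}
\DeclareMathOperator*{\col}{colim}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the homology of non-hyperbolic unitary groups with polynomial coefficients}
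\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{The main results}

The aim of this article is to find out when the stable homology of a family of unitary groups, twisted by a polynomial functor, can be expressed through its untwisted homology and functor homology. Djament \cite{Dj} proved that this is possible for the \emph{hyperbolic} groups $U_{n,n}(A)$ over any ring with anti-involution. His theorem extends those of Djament and Vespa \cite{DV} for finite fields and of Scorichenko \cite{Sco} for general linear groups. We replace hyperbolicity by an elementary condition on the form, and we show that this condition cannot be weakened. All groups are discrete.

What is known in the non-hyperbolic case comes from the last section of \cite{Dj}. For the Euclidean groups $O_n(A)$, with $A$ commutative and $2$ invertible, the formula of the hyperbolic case holds if $A$ is a field or a localization of a ring of algebraic integers. It fails for $A=\Q[X]$. In homological degree $0$ it holds for every $A$, once $A$ is replaced by a certain subring $\mathrm{Rq}(A)$. Two problems are left open there.
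\begin{itemize}
\item Does this last result persist in higher degrees? This is asked in \cite[Exemple~6.17(5)]{Dj}, where a negative answer is suspected.
\item What happens for the groups $O_{n,r}$, where $r$ is fixed and $n$ grows, even over a field \cite[Remarque~6.7(2)]{Dj}?
\end{itemize}
To our knowledge neither has been solved since. For instance, Harr \cite{Ha}, who extends the stability theorem of Vogtmann \cite{Vog}, takes his stable values from \cite{Dj}. Both problems are solved below.

Let $A$ be a ring with anti-involution and $\PP(A)$ the category of finitely generated projective $A$-modules. Let $Q$ be a functor of forms on $\PP(A)$ (hermitian, quadratic, alternating, \dots; see Definition~\ref{d-forms}). Fix a non-degenerate space $E$ and call a form \emph{positive} if it is pulled back from an orthogonal power $E^n$. We assume that every form is a difference of positive ones, which is achieved by shrinking $Q$. A linear map $p:E^n\to V$ is a \emph{contraction} into $(V,q)$ if $q_{E^n}-p^*q$ is positive. We say that $E$ has \emph{enough contractions} if every space $(V,q)$ is spanned by the images of the contractions into it. Our main result (\S\,\ref{s-main}, where additive categories are allowed) is the following.

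\begin{thi}\label{t1}
Assume that $E$ has enough contractions. Let $W$ be any space, degenerate or not, and let $F$ be a polynomial functor from $\PP(A)$ to abelian groups. Then, for all $j\in\N$,
$$\col_{n}H_j\big(U(W\perp E^n);F(W\oplus E^n)\big)\simeq\bigoplus_{k+l=j}H_k\big(G;\Tor^{\PP(A)}_l(\Z[Q],F)\big),$$
where $G=\col_nU(W\perp E^n)$ acts trivially on the right. The same holds for every subgroup of $G$ which contains all the conjugates of the even permutations of the copies of $E$.

Conversely, suppose that the comparison morphism behind this formula is injective in degree $0$ for all $W$, all such subgroups and all additive $F$. Then $E$ has enough contractions.
\end{thi}

If $E$ is a hyperbolic plane, all forms are positive and the hypothesis holds trivially. The case $W=0$, for the whole group $G$, is then the main theorem of \cite{Dj}.

Consider next the groups $U_n(A)$ of the forms $\sum_i\bar x_iy_i$. Call $a\in A$ \emph{bounded} if $N-\bar aa$ is a sum of elements $\bar bb$ for some $N\in\N$. The bounded elements form a subring $A^b$. We write $Q_B$ for the functor of forms generated by $\bar xy$ over a ring $B$; it consists of all hermitian forms if $2$ is invertible.

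\begin{thi}\label{t2}
Let $A$ be a ring with anti-involution in which some integer $m\geq2$ is invertible, and put $B=A^b$. For every polynomial functor $F$ on $\PP(A)$,
$$\col_nH_j(U_n(A);F(A^n))\simeq\bigoplus_{k+l=j}H_k\big(U_\infty(A);\Tor_l^{\PP(B)}(\Z[Q_B],F(-\otimes_BA))\big).$$
\end{thi}

In the setting of the first problem one has $A^b=\mathrm{Rq}(A)$, so the answer is \emph{positive}, with no arithmetic hypothesis. For a commutative ring in which no integer is assumed invertible, Theorem~\ref{t-comm} says exactly when the formula over $A^b$ holds. Here is an explicit consequence of Theorem~\ref{t2}.

\begin{thi}\label{t3}
Let $A$ be a $\Q$-algebra with anti-involution and $d\geq1$. The graded group $\col_nH_*(U_n(A);(A^n)^{\otimes d})$ is zero for odd $d$. For $d=2e$ it is the direct sum of $\frac{(2e)!}{2^ee!}$ copies of
$$H_*(U_\infty(A);\Q)\otimes\Tor_*^{A^b}(A,A)^{\otimes e}.$$
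\end{thi}

The second problem is settled by taking $W=\langle-1\rangle^r$ and $E=\langle1\rangle$ in Theorem~\ref{t1}. This is possible over every semilocal ring containing $1/2$ (Corollary~\ref{c-index}). For example:

\begin{thi}\label{t4}
Let $K$ be a field of characteristic $0$, $r\geq0$ and $d\geq1$. Then $\col_nH_*(O_{n,r}(K);\Lambda^d_\Q(K^{n+r}))=0$. For the adjoint representation,
$$\col_nH_j(O_{n,r}(K);\mathfrak{o}_{n,r}(K))\simeq\bigoplus_{k+l=j,\ l\ \mathrm{odd}}H_k(O_{\infty,r}(K);\Q)\otimes\Omega^l_{K/\Q}.$$
\end{thi}

The case $r=0$ is in \cite{Dj}; over $\mathbb R$, the vanishing is then a stable form of a theorem of Dupont and Sah \cite{DS} on scissors congruences. We do not compute homology with constant coefficients, and we prove no stability range.

\paragraph*{The methods}

As in \cite{DV} and \cite{Dj}, one has to show that certain contravariant functors, which measure the failure of the formula, have no Tor against polynomial functors. In \cite{Dj} this is done with a criterion of Scorichenko which requires a natural splitting. Constructing that splitting is what calls for hyperbolic spaces or for arithmetic.

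We construct no splitting. Instead, we let a commutative monoid act on these functors: it adds to a map $V\to W\perp E^n$ further components, in new copies of $E$. This adds a positive form to the form induced on $V$, and the obstruction vanishes when the induced form becomes that of a space $E^n$. So every obstruction class becomes torsion after restriction along suitable contractions. Two vanishing results finish the proof.

Both results adapt known arguments. The first uses the induction on the polynomial degree from Djament's symmetrization theorem \cite[Th\'eor\`eme~3.3]{Dj}, applied to modules rather than sets. The second uses Scorichenko's dimension shifting by cross effects (see \cite[\S\,2]{Dj}). Inverting the action of a monoid on homology is the idea of the group completion theorem \cite{MS}. Randal-Williams \cite{RW} has used stable homology with an auxiliary labelling to compute twisted homology of other families of groups.

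\paragraph*{Plan of the article}

Section~\ref{s1} defines the groups and the comparison morphism. Section~\ref{s2} contains the two vanishing results. Section~\ref{s3} proves Theorem~\ref{t1} and recovers the hyperbolic case. Section~\ref{s4} treats Euclidean groups and groups of fixed index, and proves Theorems~\ref{t2}, \ref{t3} and~\ref{t4}. The appendix collects the standard facts of functor homology that we need. The results of \cite{Dj} are used as input only for the values of Tor groups in \S\,\ref{s-comp}.

\paragraph*{Notation and conventions}
\begin{enumerate}
\item $\A$ is a small additive category. We denote by $\A\text{-}\Mod$ and $\Mod\text{-}\A$ the categories of covariant and contravariant functors from $\A$ to abelian groups. The effect of a contravariant functor on a morphism $f$ is written $f^*$.
\item $\Z[S]$ is the free abelian group on a set $S$. Unadorned tensor products are over $\Z$.
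\item The inclusions and projections of a direct sum are written $\iota$ and $\pr$, with subscripts.
\item The objects of $\PP(A)$ are right modules.
\item Statements of \cite{Dj} are numbered as in the arXiv version of April 2011.
\end{enumerate}

\section{Forms, stable groups and the comparison morphism}\label{s1}

\subsection{Forms}

The following setting is close to that of form categories \cite{Sch}.

\begin{defi}\label{d-forms}
A \emph{functor of forms} is an object $Q$ of $\Mod\text{-}\A$, polynomial of degree at most $2$, such that $Q(0)=0$ and $(-1_V)^*$ is the identity of $Q(V)$ for every $V$. A \emph{space} $X$ is an object of $\A$, also written $X$, together with a form $q_X\in Q(X)$.
\end{defi}

We write $q(f)$ for $f^*q$. A morphism $f:X'\to X$ is \emph{isometric} if $q_X(f)=q_{X'}$. The orthogonal sum $X\perp X'$ is $X\oplus X'$ with the form $q_X(\pr_X)+q_{X'}(\pr_{X'})$.

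The cross effect $\mathsf B(V,V')=\ker(Q(V\oplus V')\to Q(V)\oplus Q(V'))$ is additive in each variable. For $f:V\to X$ and $g:V'\to X$ put
$$b_X(f,g)=q_X(f\pr_V+g\pr_{V'})-q_X(f\pr_V)-q_X(g\pr_{V'})\in\mathsf B(V,V').$$
This expression is biadditive in $(f,g)$, natural in $V$ and $V'$, and preserved by isometric morphisms. If $V=V'$ and $\Delta$ is the diagonal of $V$, then
\begin{equation}\label{e-polar}
q_X(f+g)=q_X(f)+q_X(g)+\Delta^*b_X(f,g).
\end{equation}
A space $U$ is \emph{non-degenerate} if $g\mapsto b_U(1_U,g)$ is a bijection $\A(V,U)\to\mathsf B(U,V)$ for every $V$. Orthogonal sums of non-degenerate spaces are non-degenerate.

\begin{ex}\label{x-forms}
Let $D$ be a duality on $\A$ and $\epsilon=\pm1$. The group $\A(V,DV)$ carries the involution $t\mapsto\epsilon\bar t$. Its invariants, its coinvariants and the image of its norm are functors of forms. For each of them $\mathsf B(V,V')\simeq\A(V',DV)$, and non-degeneracy has its usual meaning by the Yoneda lemma. The last two are the functors $SD^2_\epsilon$ and $\bar SD^2_\epsilon$ of \cite{Dj}.
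\end{ex}

\begin{lm}[Cf.\ {\cite[Proposition~4.6]{Dj}}]\label{l-witt}
Let $U$ be a non-degenerate space and $X$ any space.
\begin{enumerate}
\item If $f:U\to X$ is isometric, there is an automorphism $\sigma$ of the space $X\perp U$ with $\sigma\iota_U=\iota_Xf$.
\item An automorphism $\gamma$ of the space $X\perp U$ with $\gamma\iota_U=\iota_U$ is of the form $\gamma'\perp1_U$.
\end{enumerate}
\end{lm}

\begin{proof}
Define $r:X\to U$ by $b_U(1,r)=b_X(f,1)$. Then $b_U(1,rf)=b_X(f,f)=b_U(1,1)$, so $rf=1$. The idempotent $e=1-fr$ satisfies $b_X(f,e)=0$. By \eqref{e-polar}, $q_X(ex+fu)=q_X(ex)+q_U(u)$ for all $x:V\to X$ and $u:V\to U$. In particular $q_X(x)=q_X(ex)+q_U(rx)$. Hence $\sigma(x,u)=(ex+fu,rx)$ is isometric. It is an involution, and $\sigma\iota_U=\iota_Xf$.

For the second point, computing in $X\perp U$ gives
$$b_U(1,\pr_U\gamma\iota_X)=b(\iota_U,\gamma\iota_X)=b(\gamma\iota_U,\gamma\iota_X)=b(\iota_U,\iota_X)=0.$$
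Thus $\pr_U\gamma\iota_X=0$, and $\gamma$ is diagonal.
\end{proof}

\subsection{The stable groups}

Fix a non-empty set $\QQ$ of non-degenerate spaces. A \emph{standard space} is a finite, possibly empty, orthogonal sum of elements of $\QQ$. A form on $V$ is \emph{positive} if it equals $q_U(u)$ for a standard space $U$ and a morphism $u:V\to U$. Positive forms constitute a subfunctor in monoids $Q^+$ of $Q$. We write $q\preceq q'$ if $q'-q$ is positive. This preorder is compatible with sums and pullbacks. Throughout the article we assume:

\begin{hyp}\label{h-gen}
Every form is a difference of two positive forms.
\end{hyp}

One can always arrange this by replacing $Q$ by $Q^+-Q^+$, which is a functor of forms for which the elements of $\QQ$ are still non-degenerate. By the hypothesis, every finite set of forms on $V$ has a positive upper bound.

Let $W$ be a space. Put $I=\QQ\times\N$. For $i=(E,n)\in I$, put $E_i=E$ and call $E$ the \emph{type} of $i$. For a finite subset $J$ of $I$, let $E_J$ be the orthogonal sum of the $E_i$ for $i\in J$, and put
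$$P_J=W\perp E_J,\qquad G_J=\mathrm{Aut}(P_J),\qquad G=\col_JG_J,\qquad F_\infty=\col_JF(P_J),$$
where $F\in\A\text{-}\Mod$ and $\mathrm{Aut}$ denotes isometric automorphisms. The colimits are filtered. We also write $\A(V,P)=\col_J\A(V,P_J)$; this is a $G$-set.

Let $\Alt$ be the group of finitely supported permutations of $I$ which preserve each set $\{E\}\times\N$ and are even on it. It maps to $G$ by permuting the summands, and we use the same letter for a permutation and its image. As each type occurs infinitely often, \emph{every type-preserving injection from a finite subset of $I$ to $I$ extends to an element of $\Alt$}. All the permutations used below are obtained in this way.

\begin{defi}
Let $G^\el$ be the normal subgroup of $G$ generated by the image of $\Alt$. A subgroup $\Gamma$ of $G$ is \emph{admissible} if it contains $G^\el$. We then put $\Gamma_J=\Gamma\cap G_J$.
\end{defi}

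Since $\Alt$ is perfect, every subgroup containing $[G,G]$ is admissible. This covers the special orthogonal and special unitary groups and the kernel of the spinor norm. Note that $H_*(\Gamma;F_\infty)=\col_JH_*(\Gamma_J;F(P_J))$.

\subsection{The comparison morphism}

Let $\Gamma$ be admissible. The map $c:\A(V,P)\to Q(V)$ which sends $f:V\to P_J$ to $q_{P_J}(f)$ is $G$-invariant and natural in $V$. On bar complexes it induces a morphism of complexes of $\Mod\text{-}\A$,
\begin{equation}\label{e-chain}
C_*(\Gamma;\Z[\A(-,P)])\longrightarrow C_*(\Gamma;\Z)\otimes\Z[Q].
\end{equation}
We denote the induced morphisms in homology by
$$c_j:L_j\longrightarrow H_j(\Gamma;\Z)\otimes\Z[Q],\qquad\text{where }L_j(V)=H_j(\Gamma;\Z[\A(V,P)]).$$

Tensor \eqref{e-chain} over $\A$ with a projective resolution $R_*$ of $F\in\A\text{-}\Mod$. The left side becomes $C_*(\Gamma;(R_*)_\infty)$, whose homology is $H_*(\Gamma;F_\infty)$ because $F\mapsto F_\infty$ is exact. The right side becomes $C_*(\Gamma;\Z)\otimes(\Z[Q]\otimes_\A R_*)$, whose homology is $\Tor^{\A\times\Gamma}_*(\Z[Q],F)$, with trivial actions of $\Gamma$. We obtain the \emph{comparison morphism}
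$$\chi:H_*(\Gamma;F_\infty)\longrightarrow\Tor_*^{\A\times\Gamma}(\Z[Q],F),$$
natural in $F$. In degree $0$ its target is $\Z[Q]\otimes_\A F$, and
\begin{equation}\label{e-deg0}
\chi\big(F(f)(x)\big)=[c(f)]\otimes x\qquad\text{for }f\in\A(V,P),\ x\in F(V).
\end{equation}
A complex of abelian groups is isomorphic to its homology in the derived category. Hence there are isomorphisms, not natural in general,
\begin{equation}\label{e-split}
\Tor_j^{\A\times\Gamma}(\Z[Q],F)\simeq\bigoplus_{k+l=j}H_k\big(\Gamma;\Tor^\A_l(\Z[Q],F)\big).
\end{equation}

\begin{prop}\label{p-red}
If $\Tor_*^\A(\ker c_j,F)$ and $\Tor_*^\A(\operatorname{coker}c_j,F)$ vanish for all $j$, then $\chi$ is an isomorphism.
\end{prop}

\begin{proof}
Each $c_j$ then induces an isomorphism on $\Tor_*^\A(-,F)$. So \eqref{e-chain} induces an isomorphism between the second pages of the hyperhomology spectral sequences.
\end{proof}

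The fibres of $c$ give a decomposition
$$L_j(V)=\bigoplus_{q\in Q(V)}L_j(V,q),\qquad L_j(V,q)=H_j(\Gamma;\Z[c^{-1}(q)]).$$
The map $c_j$ is the direct sum of the augmentations $L_j(V,q)\to H_j(\Gamma;\Z)$. The next statement is a version of the stabilizer computation of \cite[\S\,2]{DV}.

\begin{prop}\label{p-std}
For every standard space $U$, the augmentation $L_j(U,q_U)\to H_j(\Gamma;\Z)$ is bijective.
\end{prop}

\begin{proof}
We may assume $U=E_J$. Let $\iota\in\A(U,P)$ be the inclusion. We first show that $\Gamma$ acts transitively on $c^{-1}(q_U)$. Let $f:U\to P_K$ be isometric. Choose $\pi\in\Alt$ with $\pi(J)\cap K=\emptyset$. Lemma~\ref{l-witt} gives $\sigma\in G_{K\cup\pi(J)}$ with $\sigma\pi\iota=f$. The element $g=\sigma\pi$ lies in some $G_{K'}$. Choose $\rho\in\Alt$ with $\rho(K')\cap J=\emptyset$. Then $\rho g^{-1}\rho^{-1}\in G_{\rho(K')}$ fixes $\iota$. Hence $(g\rho g^{-1})\rho^{-1}$, which belongs to $G^\el$, sends $\iota$ to $f$.

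By Lemma~\ref{l-witt} again, the stabilizer $\Gamma'$ of $\iota$ in $\Gamma$ is the union of the $\Gamma_K$ with $K\cap J=\emptyset$. By Shapiro's lemma it remains to prove that $H_j(\Gamma';\Z)\to H_j(\Gamma;\Z)$ is bijective.

For a finite set $K$, choose $\rho\in\Alt$ which fixes $K\setminus J$ pointwise and satisfies $\rho(K)\cap J=\emptyset$. Conjugation by $\rho$ maps $\Gamma_K$ into $\Gamma'$ and acts trivially on $H_j(\Gamma;\Z)$. This proves surjectivity. A class in $H_j(\Gamma';\Z)$ with zero image comes, for $K$ large enough, from a class of $H_j(\Gamma_{K\setminus J};\Z)$ which vanishes in $H_j(\Gamma_K;\Z)$. The conjugation $\Gamma_K\to\Gamma'$ restricts to the inclusion on $\Gamma_{K\setminus J}$, so the class is zero.
\end{proof}

\section{Two vanishing results in functor homology}\label{s2}

Both results are stated for analytic functors $F$. As Tor commutes with filtered colimits, it suffices to prove them for polynomial $F$.

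\subsection{Torsion modules over a functor in monoids}

Let $M$ be a contravariant functor from $\A$ to commutative monoids, written multiplicatively, such that $M(0)$ is trivial. An \emph{$M$-module} is a functor $Z\in\Mod\text{-}\A$ with an action of $M(V)$ on the group $Z(V)$ for each $V$, such that $f^*(mz)=f^*(m)f^*(z)$. An element $z\in Z(V)$ is \emph{torsion} if $mz=0$ for some $m\in M(V)$. By commutativity, the torsion elements form a sub-$M$-module $Z_{\rm tors}$.

\begin{prop}\label{p-tors}
If $Z$ is an $M$-module with $Z=Z_{\rm tors}$, then $\Tor_*^\A(Z,F)=0$ for every analytic functor $F$.
\end{prop}

\begin{proof}
We argue by induction on the degree $d$ of $F$, for all $Z$ at once. For $d=-1$ the functor $F$ is zero. Let $d\geq0$ and let $Y$ be the kernel of the augmentation $\Z[M]\to\Z$. Its values are free and $Y(0)=0$. The functors $\delta_VF$ of the appendix have degree at most $d-1$. So the induction hypothesis and Lemma~\ref{l-tens} give $\Tor_*^\A(Y\otimes Z,F)=0$.

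The action defines a morphism $Y\otimes Z\to Z$. It is surjective, since $z=(1-m)z$ whenever $mz=0$. Let $M$ act on $Y\otimes Z$ through the second factor. The morphism is then $M$-linear, because $M$ is commutative, and its source consists of torsion elements. So its kernel $Z'$ is again an $M$-module with $Z'=Z'_{\rm tors}$. The long exact sequence gives $\Tor_0^\A(Z,F)=0$ and $\Tor^\A_{l+1}(Z,F)\simeq\Tor^\A_l(Z',F)$. An induction on $l$, again for all $Z$ at once, completes the proof.
\end{proof}

\subsection{Functors killed by contractions}

\begin{defi}\label{d-contr}
A \emph{contraction} into a space $(V,q)$ is a morphism $p:U\to V$, where $U$ is a standard space, such that $q(p)\preceq q_U$. The set $\QQ$ has \emph{enough contractions} if for every space $(V,q)$ one can write $1_V=\sum_{i=1}^Np_is_i$, with contractions $p_i:U_i\to V$ into $(V,q)$ and morphisms $s_i:V\to U_i$.
\end{defi}

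For $\A=\PP(A)$ this is the condition of the introduction, since surjections onto projective modules split. If $q\preceq q'$, every contraction into $(V,q')$ is a contraction into $(V,q)$. So it is enough to test the condition on positive forms.

Formula \eqref{e-polar} and the relation $q(-f)=q(f)$ give Lagrange's identity
$$q\Big(\sum_{i=1}^df_i\Big)+\sum_{i<i'}q(f_i-f_{i'})=d\sum_{i=1}^dq(f_i).$$
Consequently
\begin{equation}\label{e-cs}
q\Big(\sum_{i=1}^df_i\Big)\preceq d\sum_{i=1}^dq(f_i)\qquad\text{if $q$ is positive.}
\end{equation}

\begin{defi}
A functor $Z\in\Mod\text{-}\A$ is \emph{negligible} if for every $V$ and every $z\in Z(V)$ there is a form $q$ on $V$ such that $p^*z=0$ for all contractions $p$ into $(V,q)$.
\end{defi}

One may always take $q$ positive. Subfunctors of negligible functors are negligible.

\begin{prop}\label{p-negl}
If $\QQ$ has enough contractions and $Z$ is negligible, then $\Tor_*^\A(Z,F)=0$ for every analytic functor $F$.
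\end{prop}

\begin{proof}
Let $F$ have degree at most $d$, with $d\geq0$. We use the direct summand $Z^{[d+1]}$ of the functor $V\mapsto Z(V^{d+1})$ defined in the appendix. The diagonal $V\to V^{d+1}$ induces a morphism $\partial:Z^{[d+1]}\to Z$.

\emph{The functor $Z^{[d+1]}$ is negligible.} Let $z\in Z(V^{d+1})$, and let $q$ be a positive form on $V^{d+1}$ associated with $z$ by the definition. Put $q'=(d+1)\sum_kq(\iota_k)\in Q(V)$. If $p:U\to V$ is a contraction into $(V,q')$, then \eqref{e-cs} gives
$$q(p^{\oplus(d+1)})\preceq(d+1)\sum_kq(\iota_k\,p\,\pr_k)\preceq\sum_kq'(p\,\pr_k)\preceq\sum_kq_U(\pr_k).$$
The last form is that of the standard space $U^{d+1}$. So $p^{\oplus(d+1)}$ is a contraction into $(V^{d+1},q)$, and it kills $z$.

\emph{The morphism $\partial$ is surjective.} Let $z\in Z(V)$, with associated positive form $q$. Write $1_V=\sum_{i=1}^Np_is_i$, where the $p_i:U_i\to V$ are contractions into $(V,dq)$. For $J\subset\{1,\dots,N\}$ put $f_J=\sum_{i\in J}p_is_i$. We show by induction on $|J|$ that $f_J^*z$ lies in the image of $\partial$. Taking $J=\{1,\dots,N\}$ then gives the claim.

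Suppose $|J|\leq d$. The morphism $f_J$ factors through $p_J=\sum_{i\in J}p_i\pr_i$, whose source is the orthogonal sum of the $U_i$ for $i\in J$. By \eqref{e-cs},
$$q(p_J)\preceq\sum_{i\in J}d\,q(p_i\pr_i)\preceq\sum_{i\in J}q_{U_i}(\pr_i).$$
So $p_J$ is a contraction into $(V,q)$, and $f_J^*z=0$.

Suppose $|J|>d$. Partition $J$ into non-empty sets $J_0,\dots,J_d$, and let $g:V^{d+1}\to V$ have components $f_{J_0},\dots,f_{J_d}$. Project $g^*z$ to $Z^{[d+1]}(V)$ and apply $\partial$. The result is
$$\sum_{S\subset\{0,\dots,d\}}(-1)^{d+1-|S|}f_{J(S)}^*z,\qquad\text{where }J(S)=\bigcup_{k\in S}J_k.$$
One term is $f_J^*z$. The others lie in the image of $\partial$ by induction, hence so does $f_J^*z$.

We thus have an exact sequence $0\to Z'\to Z^{[d+1]}\to Z\to0$ with $Z'$ negligible. By Lemma~\ref{l-pira}, $\Tor_*^\A(Z^{[d+1]},F)=0$. Hence $\Tor_0^\A(Z,F)=0$ and $\Tor^\A_{l+1}(Z,F)\simeq\Tor^\A_l(Z',F)$. We conclude by induction on $l$.
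\end{proof}

\section{Stable homology of unitary groups: the general theorem}\label{s3}

\subsection{The main result}\label{s-main}

Let $M(V)$ be the commutative monoid generated by symbols $[u]$, for $E\in\QQ$ and $u\in\A(V,E)$, subject to the relations $[0]=1$. The rule $f^*[u]=[uf]$ makes $M$ a contravariant functor, and $M(0)$ is trivial. The formula $|[u]|=q_E(u)$ defines a natural homomorphism $m\mapsto|m|$ from $M(V)$ \emph{onto} $Q^+(V)$. We make $H_j(\Gamma;\Z)\otimes\Z[Q]$ an $M$-module by letting $m$ translate forms by $|m|$.

\begin{lm}\label{l-act}
The functor $L_j$ has an $M$-module structure such that $c_j$ is $M$-linear and $m\,L_j(V,q)\subset L_j(V,q+|m|)$.
\end{lm}

\begin{proof}
We have $L_j(V)=\col_JH_j(\Gamma_J;\Z[\A(V,P_J)])$. Let $u:V\to E$ with $E\in\QQ$. Given $J$, choose $i\notin J$ of type $E$, and define
$$\theta_i:\A(V,P_J)\to\A(V,P),\qquad f\mapsto f+\iota_iu.$$
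This map is equivariant along $\Gamma_J\subset\Gamma$, since $\Gamma_J$ fixes $\iota_i$. So it induces a map $H_j(\Gamma_J;\Z[\A(V,P_J)])\to L_j(V)$.

Let $i'$ be another choice. Take $\pi\in\Alt$ which fixes $J$ pointwise and sends $i$ to $i'$. Then $\pi$ centralizes $\Gamma_J$, and $\theta_{i'}=\pi\theta_i$. Conjugation by $\pi\in\Gamma$, combined with the action of $\pi$ on the coefficients, is the identity on the homology of $\Gamma$ \cite[III.8]{Br}. So the induced map does not depend on $i$. It is therefore compatible with enlarging $J$, and we get an endomorphism $t_u$ of $L_j(V)$.

Clearly $t_0=1$ and $h^*t_u=t_{uh}h^*$. Both $t_ut_{u'}$ and $t_{u'}t_u$ are induced by $f\mapsto f+\iota_iu+\iota_{i'}u'$, for distinct indices $i,i'\notin J$ of the appropriate types. So $[u]\mapsto t_u$ defines an $M$-module structure. The remaining assertions follow from $c(f+\iota_iu)=c(f)+q_E(u)$.
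\end{proof}

\begin{thm}\label{t-main}
Let $Q$ be a functor of forms on $\A$, and let $\QQ$ be a non-empty set of non-degenerate spaces satisfying Hypothesis~\ref{h-gen}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\QQ$ has enough contractions.
\item[(b)] For every space $W$, every admissible subgroup $\Gamma$ and every analytic functor $F\in\A\text{-}\Mod$, the comparison morphism
$$\chi:H_*(\Gamma;F_\infty)\to\Tor_*^{\A\times\Gamma}(\Z[Q],F)$$
is an isomorphism.
\item[(c)] For every space $W$ and every additive functor $F$, the comparison morphism for $\Gamma=G^\el$ is injective in degree $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $Z$ be the kernel or the cokernel of some $c_j$. By Proposition~\ref{p-red} it suffices to show that $\Tor_*^\A(Z,F)=0$. By Lemma~\ref{l-act}, $Z$ is an $M$-module. It has a decomposition $Z(V)=\bigoplus_qZ(V,q)$ such that
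$$f^*Z(V,q)\subset Z(V',q(f))\quad\text{for }f:V'\to V,\qquad m\,Z(V,q)\subset Z(V,q+|m|).$$
By Proposition~\ref{p-std}, $Z(U,q_U)=0$ for every standard space $U$.

We claim that $Z/Z_{\rm tors}$ is negligible. Let $z\in Z(V)$ be a finite sum of elements $z_k\in Z(V,q_k)$. Choose a form $q$ with $q_k\preceq q$ for all $k$, and let $p:U\to V$ be a contraction into $(V,q)$. The form $q_U-q_k(p)$ is positive, so it equals $|m_k|$ for some $m_k\in M(U)$. Then
$$m_k\,p^*z_k\in Z(U,q_U)=0.$$
Hence $p^*z$ is torsion, which proves the claim. Now Proposition~\ref{p-tors} applies to $Z_{\rm tors}$ and Proposition~\ref{p-negl} applies to $Z/Z_{\rm tors}$. Therefore $\Tor_*^\A(Z,F)=0$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $q$ be a positive form on $V$. Take $W=(V,q)\perp(V,q)$ and $F=\A(V,-)$, so that $F_\infty=\A(V,P)$. By \eqref{e-deg0}, the two inclusions $\iota_1,\iota_2:V\to W$ have the same image $[q]\otimes1_V$ under $\chi$. By (c), they agree in the coinvariants of $G^\el$.

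Let $F'\subset\A(V,P)$ be the subgroup generated by the composites $fs$, where $s:V\to U$ is arbitrary, $U$ is standard and $f:U\to P_J$ is isometric. It is stable under $G$, and it contains every morphism whose component in $W$ is zero. So $\Alt$ acts trivially on $\A(V,P)/F'$, and hence so does $G^\el$. It follows that $\iota_1-\iota_2\in F'$, say $\iota_1-\iota_2=\sum_if_is_i$ with $f_i:U_i\to P_J$ isometric.

Let $p_i:U_i\to V$ be the component of $f_i$ in the first summand of $W$. All the other summands of $P_J$ carry positive forms, so $q(p_i)\preceq q_{U_i}$. Projecting onto the first summand gives $1_V=\sum_ip_is_i$.
\end{proof}

With \eqref{e-split} we obtain the following statement. Theorem~\ref{t1} is the case $\A=\PP(A)$, $\QQ=\{E\}$ of it and of Theorem~\ref{t-main}.

\begin{cor}\label{c-main}
If $\QQ$ has enough contractions, then for every space $W$, every admissible $\Gamma$ and every analytic $F$,
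$$\col_JH_j(\Gamma_J;F(P_J))\simeq\bigoplus_{k+l=j}H_k\big(\Gamma;\Tor_l^\A(\Z[Q],F)\big),$$
where $\Gamma$ acts trivially on the right.
\end{cor}

\subsection{A special case: the theorems of Djament and Scorichenko}

Let $Q$ be $SD^2_\epsilon$ or $\bar SD^2_\epsilon$ (Example~\ref{x-forms}), and let $\QQ$ be the set of hyperbolic spaces $H(V)=V\oplus DV$. Every form on $V$ is the class of a morphism $t:V\to DV$, and is the pullback of the hyperbolic form along $(1,t):V\to H(V)$. Thus $Q^+=Q$, and every morphism out of a standard space is a contraction. As $V$ is a retract of $H(V)$, there are enough contractions. For $\A=\PP(A)$ one may take $\QQ=\{H(A)\}$, because each $H(V)$ is an orthogonal summand of a power of $H(A)$.

With $W=0$ and $\Gamma=G$, Corollary~\ref{c-main} is then \cite[Th\'eor\`eme~1 and Corollaire~5.4]{Dj}. For the category $\A^{op}\times\A$, it gives Scorichenko's theorem on general linear groups, as explained in \cite[\S\,5.2]{Dj}.

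\section{Euclidean groups and groups of fixed index}\label{s4}

Let $A$ be a ring with anti-involution. We denote by $\Herm$ the functor of hermitian forms on $\PP(A)$, and by $\langle s\rangle$ the form $\bar xsy$ on $A$. In this section $\QQ=\{\langle1\rangle\}$, and $Q=Q_A$ is the subfunctor $Q^+-Q^+$ of $\Herm$. For linear forms $\lambda$ and $\mu$ we have
$$\bar\lambda\mu+\bar\mu\lambda=\overline{(\lambda+\mu)}(\lambda+\mu)-\bar\lambda\lambda-\bar\mu\mu.$$
It follows that $Q_A=\Herm$ if $2$ is invertible. If $W=0$, then $G=U_\infty(A)$.

Let $\Sigma\subset A$ be the set of finite sums of elements $\bar aa$. For $x,y\in A$, write $x\preceq y$ if $y-x\in\Sigma$. This implies $\bar axa\preceq\bar aya$ for all $a$. The positive forms on $A$ are the $\langle s\rangle$ with $s\in\Sigma$.

\subsection{A criterion on the ring}

\begin{prop}\label{p-crit}
The space $\langle1\rangle$ has enough contractions if and only if
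\begin{equation}\tag{C}
\text{for every $s\in\Sigma$, the $a\in A$ with $\bar asa\preceq1$ generate $A$ as a right ideal.}
\end{equation}
\end{prop}

\begin{proof}
The entries $a$ of a contraction $A^n\to(A,\langle s\rangle)$ satisfy $\bar asa\preceq1$. This gives necessity.

Conversely, let $q$ be a positive form on $V$. Write $1_V=\sum_kv_k\lambda_k$ with $v_k:A\to V$ and $\lambda_k:V\to A$. Then $q(v_k)=\langle s_k\rangle$ with $s_k\in\Sigma$. By (C) we can write $1=\sum_ia_{ki}b_{ki}$ with $\bar a_{ki}s_ka_{ki}\preceq1$. The morphisms $v_ka_{ki}$ are contractions into $(V,q)$, and $1_V=\sum_{k,i}(v_ka_{ki})(b_{ki}\lambda_k)$.
\end{proof}

An element $a$ is \emph{bounded} if $\bar aa\preceq N$ for some $N\in\N$. The ring $A$ is \emph{Archimedean} if all its elements are bounded. In that case every element of $\Sigma$ is $\preceq$ an integer.

\begin{prop}\label{p-ex}
Condition {\rm(C)} holds in each of the following cases.
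\begin{enumerate}
\item For every $s\in\Sigma$ there is $t\in\Sigma$ such that $1+s+t$ is invertible. This is so if $-1\in\Sigma$, if $A$ is a unital $C^*$-algebra, or if $A$ is semilocal.
\item $A$ is Archimedean and some integer $m\geq2$ is invertible in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case put $w=s+t$ and $a=(1+w)^{-1}=\bar a$. Then $1-asa=a(1+w+t+w^2)a$ belongs to $\Sigma$, and $a$ is a unit.

If $-1\in\Sigma$, take $t=-s$. In a $C^*$-algebra, take $t=0$. If $A$ is semilocal we may divide by its radical, since units and elements of $\Sigma$ lift. Then $A=A_0\times A_1$, where $A_0$ is a semisimple $\Q$-algebra and $A_1$ is killed by a positive integer. Both factors are stable under the involution. In $A_1$ we have $-1\in\Sigma$. The right $A_0$-module $A_0$ has finite length, so left multiplication by $1+s$ has only finitely many rational eigenvalues on it. Hence $1+s+t$ is invertible in $A_0$ for some $t\in\N$.

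In the second case $s\preceq m^{2k}$ for some $k$, and the unit $a=m^{-k}$ satisfies $\bar asa\preceq1$.
\end{proof}

\begin{cor}\label{c-index}
Assume that $A$ satisfies {\rm(C)}, for instance that it is semilocal. Let $r\in\N$, and let $U_{n,r}(A)$ be the unitary group of $\langle-1\rangle^r\perp\langle1\rangle^n$. For every analytic functor $F$ on $\PP(A)$,
$$\col_nH_j(U_{n,r}(A);F(A^{n+r}))\simeq\bigoplus_{k+l=j}H_k\big(U_{\infty,r}(A);\Tor_l^{\PP(A)}(\Z[Q_A],F)\big).$$
\end{cor}

\begin{proof}
Apply Corollary~\ref{c-main} with $W=\langle-1\rangle^r$.
\end{proof}

For $r=0$, this gives in particular the stable values over all the valuation rings for which Harr \cite{Ha} proves stability.

\subsection{Reduction to bounded elements}

Apart from its last assertion, the following lemma is classical in the theory of rings with involution (see \cite{Cim}).

\begin{lm}\label{l-bd}
The set $A^b$ of bounded elements is a subring of $A$, stable under the involution. The ring $A^b$ is Archimedean, and $U_n(A^b)=U_n(A)$ for all $n$.
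\end{lm}

\begin{proof}
Suppose $\bar aa\preceq N$ and $\bar bb\preceq N$, with $N\geq1$. Then
$$\overline{(a\pm b)}(a\pm b)\preceq2\bar aa+2\bar bb\preceq4N\qquad\text{and}\qquad\bar b\bar aab\preceq N\bar bb\preceq N^2.$$
The identity $N^2-Na\bar a=(N-a\bar a)^2+a(N-\bar aa)\bar a$ shows that $a\bar a\preceq N^2$. So $A^b$ is a subring stable under the involution.

In a relation $N=\sum_i\bar a_ia_i$, all the $a_i$ are bounded. Hence an element of $A^b$ is bounded as an element of the ring $A^b$. For the same reason, the entries of a unitary matrix lie in $A^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The element $1/m$ is bounded. So $B=A^b$ satisfies (C), by Lemma~\ref{l-bd} and Proposition~\ref{p-ex}. The functor $F(-\otimes_BA)$ on $\PP(B)$ is polynomial, and its value on $B^n$ is the module $F(A^n)$ over $U_n(B)=U_n(A)$. Apply Corollary~\ref{c-index} to $B$, with $r=0$. The same proof works for analytic $F$.
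\end{proof}

\begin{rem}
\begin{enumerate}
\item Let $A$ be commutative, with trivial involution and $2$ invertible. The ring $\mathrm{Rq}(A)$ of \cite{Dj} consists of the sums of elements $x$ with $x^2\preceq1$. It is contained in $A^b$. Conversely, if $a$ is bounded, then $a=2^kx$ with $x^2\preceq1$ for $k$ large. So $\mathrm{Rq}(A)=A^b$, and Theorem~\ref{t2} extends \cite[Th\'eor\`eme~6.13 and Corollaire~6.14]{Dj} from degree $0$ to all degrees.
\item Let $E$ be any non-degenerate $\epsilon$-hermitian module over $A$, and let $R=\mathrm{End}_A(E)$ with the adjoint involution. Then $U(E^n)=U_n(R)$ and $F(E^n)=F(R^n\otimes_RE)$. So Theorem~\ref{t2}, applied to $R$, covers \emph{every} family $U(E^n)$ over a ring in which some integer $m\geq2$ is invertible.
\end{enumerate}
\end{rem}

\subsection{Commutative rings}

The converse in Theorem~\ref{t-main} lets $W$ vary. For commutative rings, the obstruction can be seen on the group $U_\infty(A)$ itself. By Lemma~\ref{l-bd}, nothing is lost by assuming $A$ Archimedean.

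\begin{thm}\label{t-comm}
Let $A$ be a commutative Archimedean ring with involution. Take $W=0$ and $\Gamma=U_\infty(A)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The elements $a$ with $2\bar aa\preceq1$ generate the unit ideal.
\item[(b)] $\chi$ is an isomorphism for every analytic functor $F$.
\item[(c)] $\chi$ is injective in degree $0$ for the functor $F(V)=V^{\otimes4}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by the elements in (a). Suppose $\mathfrak a=A$. Then the products $a$ of $k$ such elements generate $\mathfrak a^k=A$, and they satisfy $2^k\bar aa\preceq1$. Every $s\in\Sigma$ is $\preceq2^k$ for some $k$, so (C) holds. Thus (a) implies (b), which implies (c).

Assume (c). Let $x$ and $y$ be entries of a unitary matrix $g$, at different places in the same row or the same column. Then $\bar xx+\bar yy\preceq1$. Since $\Sigma$ is closed under products,
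$$2\,\bar xx\,\bar yy\preceq(\bar xx+\bar yy)^2\preceq1.$$
So $xy$, $\bar xy$, $x\bar y$ and $\bar x\bar y$ belong to $\mathfrak a$. Define a homomorphism
$$\varphi:F_\infty\to A/\mathfrak a,\qquad x\otimes y\otimes z\otimes w\mapsto\sum_i\bar x_iy_i\bar z_iw_i.$$
Expand $\varphi(gx\otimes gy\otimes gz\otimes gw)$. Each term which involves two different entries of a row of $g$ vanishes modulo $\mathfrak a$. What remains is
$$\sum_k\Big(\sum_i(\bar g_{ik}g_{ik})^2\Big)\bar x_ky_k\bar z_kw_k.$$
Moreover $\sum_i(\bar g_{ik}g_{ik})^2\equiv(\sum_i\bar g_{ik}g_{ik})^2=1$ modulo $\mathfrak a$. So $\varphi$ is invariant under $U_\infty(A)$.

Let $(e_i)$ be the standard basis. The two triples
$$(x,y,z)=(e_1+e_2,\,e_1+e_3,\,e_1+e_4),\qquad(x',y',z')=(e_2+e_3,\,e_1+e_3,\,e_1+e_2)$$
have the same Gram matrix. By \eqref{e-deg0}, the tensors $x\otimes x\otimes y\otimes z$ and $x'\otimes x'\otimes y'\otimes z'$ have the same image under $\chi$. By (c), $\varphi$ takes the same value on them. These values are $1$ and $0$, so $\mathfrak a=A$.
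\end{proof}

\begin{ex}
With the trivial involution, the formula holds for $\Z[1/3]$, where $2$ is not invertible. It fails for $\Z$. It also fails for every commutative Archimedean ring which maps to $\Z$, such as $\Z[X,Y]/(X^2+Y^2-1)$. We do not determine the stable homology in the cases where it fails.
\end{ex}

\subsection{Some computations}\label{s-comp}

When $2$ is invertible, the Tor groups in Theorem~\ref{t2} and Corollary~\ref{c-index} are those of the hyperbolic case. So the computations made in that case carry over. We use the following ones from \cite{Dj}. Here $B$ is a $\Q$-algebra with anti-involution, $K$ is a field of characteristic $0$ with the trivial involution, and $\Phi^\vee$ denotes the composite of a functor $\Phi$ with the duality.

\begin{enumerate}
\item[(i)] Let $\Phi$ be an additive functor on $\PP(B)$ and $d\geq1$. Then $\Tor_*^{\PP(B)}(\Z[\Herm],\Phi^{\otimes d})$ is zero for odd $d$. For $d=2e$ it is the direct sum of $\frac{(2e)!}{2^ee!}$ copies of $\Tor_*^{\PP(B)}(\Phi^\vee,\Phi)^{\otimes e}$ \cite[Corollaire~5.9]{Dj}.
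\item[(ii)] Let $\mathrm I$ be the forgetful functor on $\PP(B)$. Then $\Tor_*^{\PP(B)}(\mathrm I^\vee,\mathrm I)$ is $B$, concentrated in degree $0$ \cite[Corollaire~A.5 and Th\'eor\`eme~A.6]{Dj}.
\item[(iii)] For $d\geq1$, $\col_nH_*(O_n(K);\Lambda^d_\Q(K^n))=0$ \cite[Corollaire~6.5]{Dj}.
\item[(iv)] $\Tor_l^{\PP(K)}(\Z[\Herm],\Lambda^2_K)$ is $\Omega^l_{K/\Q}$ for odd $l$, and zero for even $l$ \cite[proof of Corollaire~5.13]{Dj}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t3}]
The ring $B=A^b$ is a $\Q$-algebra. Put $\Phi(V)=V\otimes_BA$. The involution identifies $\Phi^\vee(V)$ with $A\otimes_B\mathrm{Hom}_B(V,B)$. Free resolutions of $A$ as a left and as a right $B$-module give resolutions of $\Phi$ and $\Phi^\vee$ by direct sums of copies of $\mathrm I$ and $\mathrm I^\vee$. By (ii), it follows that
$$\Tor_*^{\PP(B)}(\Phi^\vee,\Phi)\simeq\Tor_*^B(A,A).$$
Now combine (i) with Theorem~\ref{t2}. All the coefficient groups are $\Q$-vector spaces, so the direct sum in that theorem is a tensor product with $H_*(U_\infty(A);\Q)$.
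\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Corollary~\ref{c-index} applies to $K$. For $r=0$ it exhibits $\Tor_*^{\PP(K)}(\Z[\Herm],\Lambda^d_\Q)$ as a direct summand of the group in (iii). So this Tor group is zero, and the same corollary gives the vanishing for every $r$. The adjoint representation of $O_{n,r}(K)$ is isomorphic to $\Lambda^2_K(K^{n+r})$, compatibly with stabilization. The second formula therefore follows from Corollary~\ref{c-index} and (iv).
\end{proof}

\appendix
\section{Functor homology}

We refer to \cite{FFPS} and to the appendix of \cite{Dj} for the background. The tensor product $Z\otimes_\A F$ of $Z\in\Mod\text{-}\A$ and $F\in\A\text{-}\Mod$ commutes with colimits in each variable, and $\Z[\A(-,V)]\otimes_\A F=F(V)$. Its derived functors $\Tor_*^\A$ can be computed by resolving either variable. They commute with filtered colimits.

For $S\subset\{0,\dots,d\}$, let $e_S$ be the projector of $V^{d+1}$ onto the summands indexed by $S$. For a functor $F$ of either variance, the endomorphism
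$$\sum_S(-1)^{d+1-|S|}F(e_S)$$
of $F(V^{d+1})$ is idempotent and natural in $V$. We denote its image by $F^{[d+1]}(V)$. Following Eilenberg and Mac Lane \cite{EML}, $F$ is \emph{polynomial of degree at most $d$} if $F^{[d+1]}=0$. Only the zero functor has degree $-1$. A functor is \emph{analytic} if it is a filtered colimit of polynomial functors.

For $F\in\A\text{-}\Mod$ there is a natural decomposition
$$F(V\oplus V')=F(V')\oplus\delta_VF(V'),\qquad\delta_VF(V')=\ker\big(F(V\oplus V')\to F(V')\big).$$
If $F$ has degree at most $d$, then $\delta_VF$ has degree at most $d-1$.

The two lemmas below are forms of Pirashvili's vanishing lemma.

\begin{lm}\label{l-pira}
If $F$ has degree at most $d$, then $\Tor_*^\A(Z^{[d+1]},F)=0$ for every $Z\in\Mod\text{-}\A$.
\end{lm}

\begin{proof}
The functor $t:V\mapsto V^{d+1}$ is adjoint to itself. This gives an isomorphism $\Tor_*^\A(Z\circ t,F)\simeq\Tor_*^\A(Z,F\circ t)$, under which $Z(e_S)$ corresponds to $F(e_S)$. Hence $\Tor_*^\A(Z^{[d+1]},F)\simeq\Tor_*^\A(Z,F^{[d+1]})=0$.
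\end{proof}

\begin{lm}\label{l-tens}
Let $Y,Z\in\Mod\text{-}\A$, where $Y$ has free values and $Y(0)=0$. If $\Tor_*^\A(Z,\delta_VF)=0$ for every $V$, then $\Tor_*^\A(Y\otimes Z,F)=0$.
\end{lm}

\begin{proof}
The adjunction between sum and diagonal identifies $\Tor_*^\A(Y\otimes Z,F)$ with $\Tor_*^{\A\times\A}(Y\boxtimes Z,F\circ\oplus)$, where $(Y\boxtimes Z)(V,V')=Y(V)\otimes Z(V')$. Let $Y_*$ and $Z_*$ be projective resolutions of $Y$ and $Z$. Since $Y$ has free values, $Y_*\boxtimes Z_*$ is a projective resolution of $Y\boxtimes Z$. The Tor groups are therefore the homology of
$$Y_*\otimes_\A\big(V\mapsto Z_*\otimes_\A F(V\oplus-)\big).$$
This complex is the direct sum of $Y_*(0)\otimes(Z_*\otimes_\A F)$ and of $Y_*\otimes_\A(V\mapsto Z_*\otimes_\A\delta_VF)$. The first summand is acyclic, because $Y_*(0)$ is a free resolution of $0$. The second is acyclic, because the $Y_k$ are projective and each complex $Z_*\otimes_\A\delta_VF$ is acyclic.
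\end{proof}

\end{document}
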